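\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\R^{n}}}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\operatorname{Z}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Convexity and Uniqueness of\\ Anisotropic Fractional Isoperimetric Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anisotropic fractional isoperimetric inequality with respect to an origin-symmetric convex body $K$ in $\rn$ is shown to have a unique minimizer, up to homothety, for all $s$ in an interval $(s_n,1)$ that depends only on the dimension. This minimizer is strictly convex. It converges to the moment body of $K$ at the optimal rate $1-s$, and the first order term is determined. For every $0<s<1$, convexity and uniqueness are established when $K$ is close to an ellipsoid. Strictly convex bodies of constant anisotropic fractional curvature are shown to exist for all $s$ and $K$.
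\end{abstract}

\bigskip

Let $n\ge2$ and let $\norm{\,\cdot\,}_K$ be the norm on $\rn$ whose unit ball is the origin-symmetric convex body $K$. For $0<s<1$, Ludwig \cite{Ludwig} introduced the anisotropic fractional perimeter
$$P_s(E,K)=\int_E\int_{E^c}\frac{dx\,dy}{\norm{x-y}_K^{n+s}}$$
of a Borel set $E\subset\rn$. Her main theorem states that
\begin{equation}\label{limit}
\lim_{s\to1^-}(1-s)P_s(E,K)=P(E,\om K)
\end{equation}
if $E$ is bounded and of finite perimeter. Here $\om K$ is the moment body of $K$, which has the support function
$$h_{\om K}(v)=\frac{n+1}2\int_K\abs{v\cdot x}\,dx,$$
and $P(E,\om K)$ is the integral of $h_{\om K}(\nu_E)$ over the reduced boundary of $E$. The Euclidean case goes back to Bourgain, Brezis \& Mironescu \cite{BBM} and D\'avila \cite{Davila}, and its second order term was found by Cesaroni \& Novaga \cite{CN}. Other kernels and Gamma-convergence are treated in \cite{Ponce,CG,Fanizza}.

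We are concerned with the associated isoperimetric inequality
\begin{equation}\label{iso}
P_s(E,K)\ge\gamma_s(K)\,\abs{E}^{\frac{n-s}n},
\end{equation}
where $\abs E$ is the volume of $E$ and $\gamma_s(K)$ is the best constant. A set of positive finite volume that gives equality is called a minimizer. For the Euclidean unit ball $B$, the minimizers are balls by a theorem of Frank \& Seiringer \cite{FS}. The problem of determining them for general $K$ was raised in \cite{Ludwig}. It was deduced there from \eqref{limit} that if minimizers converge to a bounded set as $s\to1^-$, then the limit is homothetic to $\om K$ or a null set.

Since then, Kreuml \cite{Kreuml} has shown that minimizers are star bodies if $K$ is unconditional and strictly convex. Cai \cite{Cai} derived the Euler--Lagrange equation that a convex minimizer would have to satisfy. Chambolle, Novaga \& Ruffini \cite{CNR} proved that the corresponding curvature flow preserves convexity. To our knowledge, neither convexity nor uniqueness of minimizers has been proved for any $s$ and any $K$ other than an ellipsoid.

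In Section \ref{main}, we show that there is $s_n<1$, depending only on $n$, such that for $s_n<s<1$ and \emph{every} $K$ the minimizers of \eqref{iso} are precisely the homothetic copies of a single origin-symmetric convex body $\W_sK$. This body is strictly convex and has $C^1$ boundary. If it is scaled to have the volume of $\om K$, then
$$e^{-c_n(1-s)}\om K\subset\W_sK\subset e^{c_n(1-s)}\om K$$
and
$$h_{\W_sK}=h_{\om K}+(1-s)\,\psi_K+o(1-s),$$
where $\psi_K$ solves an explicit linear elliptic equation on the sphere. In every dimension there are bodies with $\psi_K\ne0$, so the rate is optimal. We also obtain the first two terms of $\gamma_s(K)$. No smoothness, strict convexity or additional symmetry of $K$ is assumed.

Three further results hold for every $0<s<1$. First, convexity and uniqueness hold if $K$ is close to an ellipsoid. Second, for arbitrary $K$, a minimizer that is close in measure to some convex body is itself convex. Third, for arbitrary $K$, the problem restricted to convex bodies has solutions, and they are strictly convex and satisfy the Euler--Lagrange equation of the unrestricted problem (see Section \ref{hulls}). We do not settle whether minimizers are convex and unique for all pairs $(s,K)$. Our thresholds come from compactness arguments and are not explicit.

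No regularity theory for nonlocal minimal surfaces is used. Convexity is proved by comparing a minimizer with its convex hull, in the spirit of the convex envelope method of Alvarez, Lasry \& Lions \cite{ALL}. Volume missing from the hull lowers the fractional curvature of the hull, and this contradicts a dilation identity as soon as the faces of the hull are small compared to $\sqrt{1-s}$. The body $\om K$ does not approximate minimizers well enough to guarantee this. We therefore prove a stability estimate in Section \ref{stab} and apply it to a corrected body constructed in Section \ref{expansion}. The same estimate gives uniqueness.

\section{Preliminaries}\label{prelim}

We refer to \cite{Schneider} for facts on convex bodies. If a convex body $F$ contains the origin in its interior, then $h_F$, $\rho_F$ and $\norm{\,\cdot\,}_F$ are its support function, radial function and gauge, and $\nu$ is its outer unit normal. Integrals over spheres and hypersurfaces are taken with respect to Hausdorff measure. Sets that differ by a null set are identified. We write $B_r(x)=x+rB$ and
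$$\delta(E,F)=\inf\{\delta\ge0: e^{-\delta}F\subset E\subset e^{\delta}F\}.$$
For $\phi\in\operatorname{GL}(n)$,
\begin{equation}\label{affine}
P_s(\phi E,\phi K)=\abs{\det\phi}^2P_s(E,K),\qquad \om(\phi K)=\abs{\det\phi}\,\phi\om K.
\end{equation}

When $s$ and $K$ are understood, we set
$$k(z)=\norm z_K^{-n-s},\qquad P(E)=P_s(E,K),\qquad \beta=\frac{n-s}n.$$
The letter $c$ stands for positive constants that may change from line to line. They depend only on $n$, on a lower bound $s_0>0$ for $s$, and on a number $R$ such that $R^{-1}\le\abs E\le R$ and such that the convex bodies called $K$, $F$ or $C$ lie between $R^{-1}B$ and $RB$. In particular, they stay bounded as $s\to1^-$.

Comparison with the Euclidean case gives $1/c\le(1-s)\gamma_s(K)\le c$. For a minimizer $E$, we set $\Lambda=\beta P(E)/\abs E$, so that $1/c\le(1-s)\Lambda\le c$. By \eqref{iso} and Taylor's formula,
\begin{equation}\label{compare}
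P(E')\ge P(E)+\Lambda\,(a-c\,a^2)\quad\text{if }\abs{E'}=\abs E+a\ge\tfrac12\abs E.
\end{equation}

Functions on $\sn$ are extended to be homogeneous of degree one, and their Hessians $D^2$ at $v\in\sn$ are regarded as maps on $v^\bot$. Write $Z=\om K$. Differentiating $h_Z$ twice gives
\begin{equation}\label{hessian}
D^2h_Z(v)=(n+1)\int_{K\cap v^\bot}x\otimes x\,dx=\int_{\sn\cap v^\bot}\rho_K(\theta)^{n+1}\,\theta\otimes\theta\,d\theta.
\end{equation}
Since $\rho_K$ is Lipschitz, $D^2h_Z$ is Lipschitz and positive definite, with bounds depending only on $n$ and $R$. In particular, $Z$ is of class $C^2_+$.

We use three known results. The first is the Wulff inequality $P(E,Z)\ge n\abs Z^{1/n}\abs E^{(n-1)/n}$, where equality holds for $0<\abs E<\infty$ only if $E$ is homothetic to $Z$ (see \cite{Taylor,FMP}).

The second is Hilbert's form of the Minkowski inequality for bodies of class $C^2_+$ (see \cite[Section 5]{KM}). If $f\in W^{1,2}(\partial Z)$ and $\int_{\partial Z}f\,(x\cdot\nu)\,dx=0$, then
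\begin{equation}\label{hilbert}
\int_{\partial Z}\big(D^2h_Z(\nu)\nabla f\cdot\nabla f\big)\,(x\cdot\nu)^2\,dx\ge(n-1)\int_{\partial Z}f^2\,(x\cdot\nu)\,dx,
\end{equation}
with equality only for $f=(a\cdot\nu)/(x\cdot\nu)$ with $a\in\rn$. Correspondingly, the kernel of the elliptic operator
$$\cL\psi=\tr\big((D^2h_Z)^{-1}D^2\psi\big)$$
on $\sn$ consists of the linear functions. By Schauder theory and the Fredholm alternative, $\cL$ maps the even functions in $C^{2,\alpha}(\sn)$ bijectively onto the even functions in $C^{\alpha}(\sn)$ for $0<\alpha<1$.

The third concerns the Euclidean case (see \cite[Section 2]{F2M3}). If $f_j$ is the component of $f\in L^2(\sn)$ in the spherical harmonics of degree $j$, then
\begin{equation}\label{sphere}
\int_\sn\int_\sn\frac{(f(u)-f(v))^2}{\abs{u-v}^{n+s}}\,du\,dv=\sum_{j\ge1}\lambda_j\norm{f_j}_2^2,
\end{equation}
where
\begin{equation}\label{eigen}
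\lambda_1=\frac{s\,\beta P_s(B,B)}{\abs B},\qquad \lambda_{j+1}-\lambda_j=\lambda_1\prod_{l=0}^{j-1}\frac{n+s+2l}{n-s+2l}.
\end{equation}

As in \cite{BBM}, factors $1-s$ are gained from subadditivity.

\begin{lemma}\label{subadd}
If $N:(0,\infty)\to[0,\infty)$ is measurable and subadditive, then
$$N(r)\le8(1-s)\,r^s\int_0^rN(t)\,t^{-1-s}\,dt$$
for $r>0$.
\end{lemma}

\begin{proof}
Averaging $N(a)\le N(t)+N(a-t)$ gives $N(a)\le\frac2a\int_0^aN$. For $0<b\le r$ and $j=\lceil r/b\rceil$, it follows that $N(r)\le jN(r/j)\le8r\,b^{-2}\int_0^bN$. Multiply by $(1-s)b^{-s}$ and integrate over $b\in(0,r)$.
\end{proof}

\section{Fractional Curvature of Convex Bodies}

Let $F$ be a convex body and $\Pi\supset F$ a supporting halfspace at $x\in\partial F$ with outer unit normal $v$. Let $X_F(x,u)=\max\{t\ge0:x+tu\in F\}$. The fractional curvature of $F$ at $x$ is
\begin{equation}\label{curv}
H_F(x)=2\int_{\Pi\setminus F}k(x-y)\,dy=\frac2s\int_{\{u\in\sn:\,u\cdot v<0\}}\frac{\rho_K(u)^{n+s}}{X_F(x,u)^{s}}\,du.
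\end{equation}
If $\Pi$ is not unique, then $\Pi\setminus F$ contains an open cone with apex $x$, and $H_F(x)=\infty$ for each choice of $\Pi$. Since $X_F(\cdot,u)$ is concave, \emph{$H_F$ is a convex function on every face of $F$.}

If the origin is interior to $F$, we extend $H_F$ to $\rn\setminus\{0\}$ so that it is homogeneous of degree $-s$. For a Borel set $A$, define
\begin{align*}
\cE_F(A)&=2\int_A\int_{A^c}\one_{\{\norm y_F<\norm x_F\}}\,k(x-y)\,dy\,dx,\\
\Theta_A(x,v)&=2\int_{A^c}\one_{\{y\cdot v<x\cdot v\}}\,k(x-y)\,dy.
\end{align*}
By Fatou's lemma, $\Theta_A$ is lower semicontinuous on $\rn\times\sn$. The next lemma is a version of the ground state representation in \cite{FS} and of the calibrations of Cabr\'e \cite{Cabre} and Pagliari \cite{Pagliari}.

\begin{lemma}\label{calib}
If $\abs A<\infty$, then
\begin{equation}\label{cal}
P(A)=\int_AH_F(x)\,dx+\cE_F(A).
\end{equation}
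If $\Pi$ is a halfspace with outer unit normal $v$, then
\begin{equation}\label{cut}
P(A)=P(A\cap\Pi)+\int_{A\setminus\Pi}\Theta_A(x,v)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(x)$ be $\norm x_F$ or $x\cdot v$, and let $k_r=k\one_{(rB)^c}$, which is integrable. By antisymmetry on $A\times A$,
$$\int_A\int_\rn\operatorname{sign}(\varphi(y)-\varphi(x))\,k_r(x-y)\,dy\,dx=\int_A\int_{A^c}\big(1-2\,\one_{\{\varphi(y)<\varphi(x)\}}\big)k_r(x-y)\,dy\,dx.$$
For linear $\varphi$, the inner integral on the left vanishes. For the gauge it therefore equals twice the integral of $k_r(x-\cdot)$ over the region between $\norm x_FF$ and its supporting hyperplane at $x$, and so it increases to $H_F(x)$ as $r\to0^+$. Monotone convergence gives \eqref{cal} and $P(A)=\int_A\Theta_A(x,v)\,dx$. Since $\Theta_{A\cap\Pi}(\cdot,v)=\Theta_A(\cdot,v)$ on $\Pi$, we obtain \eqref{cut}.
\end{proof}

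By \eqref{cut}, intersection with a cube does not increase $P$. Hence the best constant in \eqref{iso} is the same for bounded sets and for sets of finite volume. For $A=F$, equation \eqref{cal} becomes the dilation identity (cf.\ \cite{Cai})
\begin{equation}\label{dilation}
(n-s)P(F)=\int_{\partial F}H_F(x)\,(x\cdot\nu)\,dx.
\end{equation}

\section{Compactness of Minimizers}

In this section, $K_i\to K$, and either $s_i\to1^-$ or $s_i=s$ for all $i$. Quantities with index $i$ refer to $(s_i,K_i)$. The first lemma uses the concentration-compactness method of Lions \cite{Lions}.

\begin{lemma}\label{compact}
Suppose that $\abs{E_i}\to m\in(0,\infty)$ and $P_i(E_i)=(1+o(1))\gamma_{s_i}(K_i)\abs{E_i}^{\beta_i}$. After translations, a subsequence converges in $L^1(\rn)$ to a set $E$. If $s_i=s$, then $E$ is a minimizer for $(s,K)$. If $s_i\to1^-$, then $E$ is homothetic to $Z$ and $(1-s_i)\gamma_{s_i}(K_i)\to n\abs Z^{1/n}$.
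\end{lemma}

\begin{proof}
We have $2P(A)=\int k(z)\abs{A\triangle(A+z)}\,dz$, and $\abs{A\triangle(A+tu)}$ is subadditive in $t$. So Lemma \ref{subadd} gives
\begin{equation}\label{FK}
\frac1{\abs{rB}}\int_{rB}\abs{E_i\triangle(E_i+z)}\,dz\le c\,r^{s_0}\quad\text{for }0<r\le1.
\end{equation}
Thus the sequence is precompact in $L^1_{\rm loc}(\rn)$, and for a fixed small $r$ each $E_i$ fills at least half of some ball of radius $r$. After translating and passing to a subsequence, $E_i\to E$ locally, where $0<\abs E\le m$.

Let $R_i\to\infty$ so slowly that $\abs{(E_i\triangle E)\cap3R_iB}\to0$. Then the volume of $E_i$ in the shell $3R_iB\setminus R_iB$ tends to zero. For $2R_i<t<2R_i+1$, let $E_i'=E_i\cap tB$ and $E_i''=E_i\setminus tB$. We have
$$P_i(E_i')+P_i(E_i'')=P_i(E_i)+2\int_{E_i'}\int_{E_i''}k_i(x-y)\,dx\,dy.$$
Two points $x,y$ are separated for a set of values $t$ of measure at most $\min\{1,\abs{x-y}\}$. If they are separated, then one of them lies in the shell or $\abs{x-y}\ge R_i$. Since $(1-s_i)\int\min\{1,\abs z\}k_i(z)\,dz\le c$, we can choose $t$ so that the double integral is $o(1)/(1-s_i)$. Applying \eqref{iso} to both parts, we obtain $\abs E^\beta+(m-\abs E)^\beta\le m^\beta$ with $\beta=\lim\beta_i<1$. Hence $\abs E=m$ and $E_i\to E$ in $L^1(\rn)$.

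If $s_i=s$, then $k_i/k\to1$ uniformly, and $E$ is a minimizer by Fatou's lemma. Let $s_i\to1^-$. By \eqref{limit} applied to $Z$, we have $\limsup(1-s_i)\gamma_{s_i}(K_i)\le n\abs Z^{1/n}$. For the lower bound we use a smooth mollifier $\varphi$ (cf.\ \cite{Ponce}). Integrating
$$\abs{E_i\triangle(E_i+z)}\ge\norm{z\cdot\nabla(\one_{E_i}*\varphi)}_1-c_\varphi\abs z^2$$
against $k_i$ over $B$ gives $\liminf(1-s_i)P_i(E_i)\ge\int h_Z(\nabla(\one_E*\varphi))\,dx$. Letting $\varphi$ concentrate at the origin, we get $\liminf(1-s_i)P_i(E_i)\ge P(E,Z)$. The Wulff inequality and its equality case complete the proof.
\end{proof}

In particular, minimizers exist. The next lemma rests on the usual density estimate (cf.\ \cite{CRS,F2M3}).

\begin{lemma}\label{density}
Minimizers are bounded. If minimizers $E_i$ converge in $L^1(\rn)$ to a convex body $F$ containing the origin in its interior, then $\delta(E_i,F)\to0$.
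\end{lemma}

\begin{proof}
Let $E$ be a minimizer, let $A$ be $E$ or $E^c$, and let $x$ be in the support of $\one_A$. Set $V=A\cap B_r(x)$ and $\mu(r)=\abs V>0$. For $r\le1/c$, it follows from \eqref{iso} and \eqref{compare} that
\begin{align*}
\gamma_s(K)\,\mu(r)^\beta\le P(V)&=P(A)-P(A\setminus V)+2\int_V\int_{A\setminus V}k(y-z)\,dz\,dy\\
&\le c\,\Lambda\,\mu(r)+c\int_V(r-\abs{y-x})^{-s}\,dy.
\end{align*}
For $r\le1/c$, the term $c\Lambda\mu(r)$ is absorbed by the left side. Multiplying by $1-s$ and integrating, we see that $Q(r)=\int_0^r\mu^\beta$ satisfies $Q\le c\,\mu=c\,(Q')^{1/\beta}$. Hence $(Q^{s/n})'\ge1/c$ and $\mu(r)\ge r^{n/s_0}/c$. Both statements follow from this bound.
\end{proof}

\section{Convex Hulls of Minimizers}\label{hulls}

A convex body $E$ is called a \emph{restricted minimizer} if it minimizes $P(E)\abs E^{-\beta}$ among convex bodies. Here too we set $\Lambda=\beta P(E)/\abs E$. The convex hull of a bounded Borel set $E$ means the convex hull of the support of $\one_E$.

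\begin{lemma}\label{extreme}
If $E$ is a minimizer or a restricted minimizer and $C$ is its convex hull, then
$$H_C(x)+2\int_{C\setminus E}k(x-y)\,dy\le\Lambda$$
for every extreme point $x$ of $C$.
\end{lemma}

\begin{proof}
The left side equals $\Theta_E(x,v)$ for every outer unit normal $v$ of $C$ at $x$. Suppose first that $x$ is exposed by $v$. As $t\to0^+$, the caps $V_t=\{y\in E:y\cdot v>x\cdot v-t\}$ have positive volume and shrink to $x$. In both cases $E\setminus V_t$ is a competitor. So \eqref{cut} gives
$$\int_{V_t}\Theta_E(y,v)\,dy=P(E)-P(E\setminus V_t)\le(\Lambda+o(1))\abs{V_t},$$
and $\Theta_E(x,v)\le\Lambda$ by lower semicontinuity. By Straszewicz's theorem, every extreme point is a limit of exposed points. Lower semicontinuity in $(x,v)$ gives the general case.
\end{proof}

\begin{theorem}\label{restricted}
For every $0<s<1$ and every $K$, restricted minimizers exist. Every restricted minimizer $F$ is strictly convex, has $C^1$ boundary, and satisfies $H_F=\Lambda$ at every point of $\partial F$.
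\end{theorem}

\begin{proof}
In this proof, constants may depend on $s$ and $F$. By \eqref{FK}, each body in a minimizing sequence of volume one fills half of a ball of fixed radius. Being convex, these bodies have inradii bounded from below and hence bounded diameters. Existence follows from Blaschke's selection theorem and Fatou's lemma.

Let $F$ be a restricted minimizer with the origin in its interior. Lemma \ref{extreme} and the convexity of $H_F$ on faces give $H_F\le\Lambda$ on $\partial F$. So supporting hyperplanes are unique and $\partial F$ is $C^1$. Since $(n-s)P(F)=n\Lambda\abs F$, it follows from \eqref{dilation} that $H_F=\Lambda$ almost everywhere on $\partial F$.

Let $x_0\in\partial F$ be arbitrary. Near $x_0$, write $\partial F$ as the graph over the tangent hyperplane of a convex function $w\ge0$ with $w(0)=0$. By convexity, $\omega(t)=\max_{\abs z\le t}w(z)$ is at most $2^{n-1}$ times the mean of $w$ over $\{\abs z\le2t\}$. Since $H_F(x_0)<\infty$, the function $w(z)\abs z^{-n-s}$ is integrable near $0$, and hence so is $\omega(t)t^{-2-s}$. For small $a>0$, split the first integral in \eqref{curv} into the parts $\abs{y-x}\ge a$ and $\abs{y-x}<a$. The first part is continuous in $x$. If $x$ lies over $x'$, the second part is at most
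$$c\int_{\abs z<a}\frac{w(x'+z)+w(x'-z)-2w(x')}{\abs z^{n+s}}\,dz.$$
Average over $x'$ with a smooth mollifier supported in $\{\abs{x'}\le r\}$, where $r<a/2$. The averaged numerator is at most $2\omega(2\abs z)$ for $\abs z\ge r$ and at most $c\abs z^2r^{-2}\omega(2r)$ for $\abs z<r$. Letting $r\to0^+$, we obtain
$$\Lambda\le H_F(x_0)+c\int_0^{2a}\omega(t)\,t^{-2-s}\,dt.$$
As $a\to0^+$, this gives $H_F(x_0)=\Lambda$.

Finally, let $[x,y]\subset\partial F$. Then $H_F$ is constant on this segment. Since $t\mapsto t^{-s}$ is decreasing and strictly convex, \eqref{curv} forces $X_F(x,\cdot)=X_F(y,\cdot)$ almost everywhere. Thus $F-x=F-y$ and $x=y$.
\end{proof}

The same two ingredients give a criterion for the convexity of minimizers.

\begin{lemma}\label{gap}
Let $E$ be a minimizer with convex hull $C$ and let $0<\ell\le1$. Suppose that every segment in $\partial C$ has length at most $\ell$ and that $C\setminus E$ lies within distance $\ell$ of $\partial C$. If $E\ne C$, then $\ell^{1+s}\ge(1-s)/c$.
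\end{lemma}

\begin{proof}
Set $D=C\setminus E$. Every $x\in\partial C$ is a convex combination of extreme points that lie in a common face with $x$, and hence within distance $\ell$ of $x$. By Lemma \ref{extreme} and the convexity of $H_C$ on this face,
$$H_C(x)\le\Lambda-c^{-1}\ell^{-n-s}\,\abs{D\cap B_{2\ell}(x)}.$$
For $y\in D$, the set $\partial C\cap B_{2\ell}(y)$ has measure at least $\ell^{n-1}/c$. Also $P(E)\le P(C)$ by \eqref{iso}. So \eqref{dilation} gives
$$n\Lambda\abs E=(n-s)P(E)\le(n-s)P(C)\le n\Lambda\abs C-c^{-1}\ell^{-1-s}\abs D.$$
If $\abs D>0$, then $\ell^{-1-s}\le c\Lambda\le c/(1-s)$.
\end{proof}

\section{Bodies of Almost Constant Curvature}\label{stab}

Let $F$ be a convex body with the origin in its interior. We bound the distance from $F$ to a minimizer in terms of
$$\eta(F)=\frac{\sup_{\partial F}H_F}{\inf_{\partial F}H_F}-1.$$
Set $\xi(u)=\rho_F(u)u$. We use the coordinates $(u,\tau)\in\sn\times\R$ given by $x=e^\tau\xi(u)$, in which $F=\{\tau\le0\}$ and $dx=e^{n\tau}\rho_F(u)^n\,du\,d\tau$. Let $U$ be the set of pairs $(u,\theta)$ of orthogonal unit vectors and write $u_t=u\cos t+\theta\sin t$. The geodesic flow on $U$ preserves the measure $d\theta\,du$.

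For $0<r\le1/2$, let $m_A(r)$ be the measure, with respect to $du\,d\tau\,dv\,d\tau'$, of the set of pairs $(u,\tau)\in A$, $(v,\tau')\notin A$ such that
$$r<\angle(u,v)<2r\quad\text{and}\quad0<\tau-\tau'<r.$$

\begin{lemma}\label{pairs}
If $\delta(A,F)\le1$, then $m_A(r)\le c\,(1-s)\,r^{n+s}\,\cE_F(A)$.
\end{lemma}

\begin{proof}
For $0<p<1$, set
$$N_p(t)=\int_U\int_\R\one_A(u,\tau)\,\one_{A^c}(u_t,\tau-pt)\,d\tau\,d\theta\,du.$$
An intermediate point of the path $t\mapsto(u_t,\tau-pt)$ lies either in $A$ or in $A^c$. Together with the invariance of the measure, this shows that $N_p$ is subadditive. Substitute $v=u_t$ and $\tau'=\tau-pt$, so that $dv\,d\tau'=t\sin^{n-2}t\,dt\,d\theta\,dp$. Only $\tau,\tau'\in[-1,1]$ contribute, and the corresponding points of $\rn$ have distance at most $c\,t$. Therefore
$$m_A(r)\le\int_0^1\!\int_r^{2r}N_p(t)\,t^{n-1}\,dt\,dp,\qquad\int_0^1\!\int_0^1N_p(t)\,t^{-1-s}\,dt\,dp\le c\,\cE_F(A).$$
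Now apply Lemma \ref{subadd}.
\end{proof}

The second part of the following lemma is proved by a De Giorgi iteration.

\begin{lemma}\label{degiorgi}
Let $E$ be a minimizer with $\abs E=\abs F$. If $\delta=\delta(E,F)\le1/c$ and $\eta=\eta(F)\le1$, then
\begin{equation}\label{close}
\abs{H_F-\Lambda}\le c\,(\eta+\delta^2)\,\Lambda\quad\text{on }\partial F.
\end{equation}
If in addition $\eta\le\delta$, then $\abs{E\triangle F}\ge\delta/c$.
\end{lemma}

\begin{proof}
By \eqref{dilation}, the number $\bar\Lambda=\beta P(F)/\abs F$ is a mean value of $H_F$ on $\partial F$. By minimality and \eqref{cal},
$$0\le P(F)-P(E)\le\int(H_F-\bar\Lambda)(\one_F-\one_E)\,dx\le c\,\bar\Lambda\,(\eta+\delta)\,\delta.$$
This implies \eqref{close}.

Let $\eta\le\delta$ and $\delta>0$. Then $\abs{H_F-\Lambda}\le c\,\delta\Lambda$ on $\{\abs\tau\le\delta\}$. For $0\le a\le\delta$, set $V=E\setminus e^aF$, $\mu(a)=\abs V\le c\,\delta$ and $A=E\cup e^aF$. The definition of $\cE_F$, \eqref{cal} and \eqref{compare} give
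$$\cE_F(A)\le\cE_F(E)-\cE_F(E\setminus V)=P(E)-P(E\setminus V)-\int_VH_F\,dx\le c\,\delta\Lambda\,\mu(a).$$
Let $(u,\tau)\in E$ with $\tau>a+\delta r$. The points $(v,\tau')$ with $r<\angle(u,v)<2r$ and $0<\tau-\tau'<\delta r$ form a set of measure at least $\delta r^n/c$, which meets $A$ only in $V$. Hence there is a constant $c_1$ such that at least half of this set lies outside $A$ if $\mu(a)\le\delta r^n/c_1$. In this case $\delta r^n\mu(a+\delta r)\le c\,m_A(r)$, and Lemma \ref{pairs} gives
$$\mu(a+\delta r)\le c_2\,r^s\mu(a).$$
Fix $r_0\le1/4$ with $c_2r_0^{s_0}\le2^{-n}$. Set $r_j=2^{-j}r_0$, $a_0=0$ and $a_{j+1}=a_j+\delta r_j$. If $\abs{E\triangle F}\le\delta r_0^n/c_1$, then $\mu(a_j)\le\delta r_j^n/c_1$ for all $j$ by induction. Thus $E\subset e^{\delta/2}F$.

For the inner inclusion, set $V=e^{-a}F\setminus E$ and $A=E\cap e^{-a}F$. Now
$$\cE_F(A)\le\cE_F(E)-\cE_F(E\cup V)=P(E)-P(E\cup V)+\int_VH_F\,dx\le c\,\delta\Lambda\abs V.$$
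The same iteration, with the roles of the two points of a pair exchanged, gives $e^{-\delta/2}F\subset E$. The two inclusions contradict the definition of $\delta$. Hence $\abs{E\triangle F}>\delta r_0^n/c_1$.
\end{proof}

As in Fuglede's work on nearly spherical sets \cite{Fuglede} (see also \cite{F2M3}), stability now comes from a spectral gap. Here, however, the minimizers are not known to be radial graphs.

\begin{lemma}\label{stability}
Let $K_i\to K$ and let $F_i\to F$ be convex bodies with centroid at the origin. Suppose that
\begin{itemize}
\item[\rm(a)] $s_i\to1^-$ and $F=\om K$, or
\item[\rm(b)] $s_i=s$ and $K=F=B$.
\end{itemize}
If $E_i$ are minimizers for $(s_i,K_i)$ with centroid at the origin and $\abs{E_i}=\abs{F_i}$, then $\delta(E_i,F_i)\to0$, and there is a number $L$ such that $\delta(E_i,F_i)\le L\,\eta(F_i)$ for all large $i$.
\end{lemma}

\begin{proof}
By Lemmas \ref{compact} and \ref{density}, and by \cite{FS} in case (b), suitable translates of $E_i$ converge to $F$ with respect to $\delta(\cdot,F)$. Their centroids tend to the origin. Hence $\delta_i=\delta(E_i,F_i)\to0$. Assume that the second statement fails. Then, along a subsequence, $\delta_i>0$ and $\eta(F_i)=o(\delta_i)$. In the coordinates of $F_i$, set
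$$f_i(u)=\frac1{\delta_i}\int_\R(\one_{E_i}-\one_{F_i})(u,\tau)\,d\tau,\qquad T_i(u)=\frac1{\delta_i^2}\int_\R\tau\,(\one_{E_i}-\one_{F_i})(u,\tau)\,d\tau.$$
Note that $\abs{f_i}\le1$ and $0\le T_i\le1$. The integrand of $T_i$ equals $\abs\tau\one_{E_i\triangle F_i}$. So Lemma \ref{degiorgi} implies that $\int T_i\,du\ge1/c$. Write $\cE_i=\cE_{F_i}(E_i)$. By \eqref{cal}, minimality and \eqref{close},
\begin{equation}\label{upper}
\cE_i\le\int(\Lambda_i-H_{F_i})(\one_{E_i}-\one_{F_i})\,dx=\delta_i^2\Lambda_i\Big(s_i\int_\sn T_i\,\rho_{F_i}^n\,du+o(1)\Big).
\end{equation}
By Lemma \ref{pairs}, it follows that $m_{E_i}(r)\le c\,\delta_i^2\,r^{n+s_0}$.

First, we show that $f_i$ has a nonzero limit. Since $\one_A\one_{A'^c}\ge\one_A-\one_{A'}$ for any sets $A,A'$, we have for $\sigma>0$
\begin{equation}\label{ray}
\int_\R\one_{E_i}(u,\tau)\,\one_{E_i^c}(v,\tau-\delta_i\sigma)\,d\tau\ge\delta_i\,(f_i(u)-f_i(v)-\sigma)_+.
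\end{equation}
Integrate over $0<\sigma<r$ and $r<\angle(u,v)<2r$, and use the bound for $m_{E_i}(r)$. We find that the mean of $\abs{f_i(u)-f_i(v)}$ over these pairs $(u,v)$ is at most $c\,r^{s_0}$. By the Fr\'echet--Kolmogorov criterion, a subsequence of $f_i$ converges almost everywhere and in $L^2(\sn)$ to a function $f$.

Integrating over $-\delta_i<\tau'<\tau<\delta_i$ gives the identity
$$\delta_i^2\Big(T_i(u)-\frac{f_i(u)^2}2\Big)=\iint_{\tau'<\tau}\one_{E_i}(u,\tau)\big(1-\one_{E_i}(u,\tau')\big)\,d\tau'\,d\tau.$$
Suppose that $(u,\tau)\in E_i$ and $(u,\tau-r)\notin E_i$. Every point $(v,\tau'')$ with $r<\angle(u,v)<2r$ and $\tau-r<\tau''<\tau$ forms, with one of these two points, a pair counted in $m_{E_i}(r)$. So the set of such $(u,\tau)$ has measure at most $c\,r^{-n}m_{E_i}(r)\le c\,\delta_i^2$. Integration over $0<r<2\delta_i$ shows that $\norm{T_i-f_i^2/2}_1\le c\,\delta_i$. Hence $T_i\to f^2/2$ in $L^1(\sn)$, and $f\ne0$. Since $E_i$ and $F_i$ have the same volume and centroid,
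\begin{equation}\label{ortho}
\int_\sn f\,\rho_F^n\,du=0,\qquad\int_\sn f\,\xi\,\rho_F^n\,du=0.
\end{equation}

Next, we bound $\cE_i$ from below. Only points with $\abs\tau\le\delta_i$ contribute to $\cE_i$. So \eqref{ray} shows that $\cE_i/\delta_i^2$ is at least $2-o(1)$ times
\begin{equation}\label{lower}
\int\limits_\sn\int\limits_\sn\int\limits_0^\infty\rho_{F_i}(u)^n\rho_{F_i}(v)^n\,k_i\big(\xi_i(u)-e^{-\delta_i\sigma}\xi_i(v)\big)\,(f_i(u)-f_i(v)-\sigma)_+\,d\sigma\,dv\,du.
\end{equation}
In case (b), we have $s\Lambda_i\to\lambda_1$. Fatou's lemma and \eqref{upper} show that the left side of \eqref{sphere} is at most $\lambda_1\norm f_2^2$. By \eqref{ortho}, the function $f$ has no components of degree $0$ or $1$. Since $\lambda_j>\lambda_1$ for $j\ge2$, we get $f=0$, a contradiction.

In case (a), the gauges of $F_i$ are convex and converge to a function that is $C^1$ away from the origin. Hence the Lipschitz constant of $\xi_i-\xi$ tends to zero. Let $V$ be a Lipschitz tangent vector field on $\sn$ and define
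$$q(u,\theta)=(V(u)\cdot\theta)_+,\qquad w(u,\theta)=\frac{\rho_Z(u)^{2n}}{\norm{d\xi_u\theta}_K^{n+1}},\qquad M(u)=\int_{\sn\cap u^\bot}w\,\theta\otimes\theta\,d\theta.$$
Restrict \eqref{lower} to $v=u_r$ with $0<r<1-s_i$ and to $0<\sigma<rq$. There we have $\xi_i(u)-e^{-\delta_i\sigma}\xi_i(v)=-r\,(d\xi_u\theta+o(1))$ uniformly. Using $2\int_0^{rq}(a-\sigma)_+\,d\sigma\ge2rqa-r^2q^2$, we obtain
$$\frac{(1-s_i)\cE_i}{\delta_i^2}\ge(1-o(1))\int_0^{1-s_i}\frac{1-s_i}{r^{s_i}}\int_Uw\,\Big(2q\,\frac{f_i(u)-f_i(u_r)}r-q^2\Big)\,d\theta\,du\,dr.$$
The total mass of the measure in $r$ tends to one. By the invariance of $d\theta\,du$, the difference quotient can be moved to the Lipschitz function $wq$, and we can then pass to the limit. As $w$ is even in $\theta$, we have $\int2wq\,\theta\,d\theta=MV$ and $\int2wq^2\,d\theta=MV\cdot V$. Thus
$$\liminf_{i\to\infty}\frac{(1-s_i)\cE_i}{\delta_i^2}\ge\int_\sn\Big(f\dive(MV)-\frac12MV\cdot V\Big)\,du.$$
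Lemma \ref{compact} gives $(1-s_i)\Lambda_i\to n-1$. Taking the supremum over $V$ and using \eqref{upper}, we conclude that $f\in W^{1,2}(\sn)$ and
\begin{equation}\label{reverse}
\int_\sn M\nabla f\cdot\nabla f\,du\le(n-1)\int_\sn f^2\rho_Z^n\,du.
\end{equation}

Finally, transfer $f$ to $\partial Z$ by $x=\xi(u)$. The map $d\xi_u:u^\bot\to\nu^\bot$ has Jacobian $J=\rho_Z^n/(x\cdot\nu)$. The function $g(z)=(\nabla f\cdot z)^2\norm z_K^{-n-1}$ on $\nu^\bot$ is homogeneous of degree $1-n$. Hence, by \eqref{hessian},
$$\int_{\sn\cap u^\bot}g(d\xi_u\theta)\,d\theta=\frac1J\int_{\sn\cap\nu^\bot}g(\theta)\,d\theta=\frac1J\,D^2h_Z(\nu)\nabla f\cdot\nabla f.$$
So \eqref{reverse} is the reverse of \eqref{hilbert}. By the first condition in \eqref{ortho}, it follows that $f=(a\cdot\nu)/(x\cdot\nu)$. The second condition gives $0=\int_{\partial Z}(a\cdot\nu)\,x\,dx=\abs Z\,a$. Again $f=0$, a contradiction.
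\end{proof}

\section{Correcting the Moment Body}\label{expansion}

The limit of $(1-s)H_F$ for smooth $F$ is known (see \cite{CGL,Cai}). We need the next term.

Let $F$ be of class $C^2_+$ with $h_F\in C^{2,\alpha}(\sn)$, where $0<\alpha\le1$. For $v\in\sn$, let $x=\nabla h_F(v)$. For $\theta\in\sn\cap v^\bot$, let $\kappa=\theta\cdot D^2h_F(v)^{-1}\theta$ be the normal curvature at $x$. For $0<t\le\pi/2$, set $u=\theta\cos t-v\sin t$ and
$$\Phi(v,t)=2\cos^{n-2}t\int_{\sn\cap v^\bot}\rho_K(u)^{n+s}\Big(\frac t{X_F(x,u)}\Big)^s\,d\theta.$$
Comparison with inner and outer tangent balls shows that $X_F(x,u)$ is of order $t$. Taylor's formula for $\partial F$ at $x$ then gives $2t/X_F(x,u)=\kappa+O(t^\alpha)$. Hence $\Phi$ extends to $t=0$, and
\begin{equation}\label{holder}
\Phi(v,t)=\Phi(v,0)+O(t^\alpha)
\end{equation}
uniformly, as long as $\norm{h_F}_{C^{2,\alpha}}$ and $(D^2h_F)^{-1}$ stay bounded. By \eqref{curv}, we have $sH_F(x)=\int_0^{\pi/2}\Phi(v,t)\,t^{-s}\,dt$, that is,
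\begin{equation}\label{formula}
s(1-s)H_F(x)=\int\limits_{\sn\cap v^\bot}\rho_K^{n+1}\kappa\,\Big(\frac\pi{\rho_K\kappa}\Big)^{1-s}d\theta+(1-s)\int\limits_0^{\pi/2}\frac{\Phi(v,t)-\Phi(v,0)}{t^s}\,dt.
\end{equation}
By \eqref{hessian},
\begin{equation}\label{trace}
\int_{\sn\cap v^\bot}\rho_K^{n+1}\kappa\,d\theta=\tr\big(D^2h_Z\,(D^2h_F)^{-1}\big).
\end{equation}

Now take $s=1$ and $F=Z$ in the definitions of $\Phi$ and $\kappa$, so that $\Phi(v,0)=n-1$, and set
\begin{equation}\label{bK}
b_K(v)=\int_0^{\pi/2}\frac{\Phi(v,t)-(n-1)}t\,dt-\int_{\sn\cap v^\bot}\rho_K^{n+1}\kappa\,\log(\rho_K\kappa)\,d\theta.
\end{equation}
This is an even function, and it belongs to $C^{1/3}(\sn)$. Indeed, the chord from $x$ in direction $u$ leaves $Z$ at an angle of order $t$. So $\Phi(\cdot,t)$ has Lipschitz constant $O(t^{-2})$, while \eqref{holder} holds with $\alpha=1$. To compare $b_K(v)$ and $b_K(v')$, it suffices to split the first integral at $t=\abs{v-v'}^{1/3}$.

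Since $\cL h_Z=n-1$, there are a unique even function $\psi_K\in C^{2,1/3}(\sn)$ and a unique constant $\bar b_K$ such that
\begin{equation}\label{psi}
\cL\psi_K=b_K-\bar b_K,\qquad\int_{\partial Z}\psi_K(\nu)\,dx=0.
\end{equation}
By the symmetry of mixed volumes, $\bar b_K$ is the mean of $b_K(\nu)$ on $\partial Z$ with respect to $(x\cdot\nu)\,dx$.

\begin{lemma}\label{corrector}
Let $K_i\to K$ and $\varepsilon_i=1-s_i\to0^+$. For large $i$, there are origin-symmetric convex bodies $F_i$, with principal curvatures bounded away from zero, such that $\abs{F_i}=\abs{\om K_i}$ and
\begin{align*}
h_{F_i}&=h_{\om K_i}+\varepsilon_i\psi_K+o(\varepsilon_i),\\
\varepsilon_iH_{F_i}&=n-1+\varepsilon_i\big((n-1)(1+\log\pi)+\bar b_K\big)+o(\varepsilon_i)
\end{align*}
uniformly on $\sn$ and $\partial F_i$, respectively. In particular, $\eta(F_i)=o(\varepsilon_i)$.
\end{lemma}

\begin{proof}
By \eqref{hessian}, the functions $h_{\om K_i}+\varepsilon_i\psi_K$ are bounded in $C^{2,1/3}$ and converge to $h_Z$ in $C^2$. So for large $i$ they are support functions of bodies $F_i$ with the required curvature bound. For $K_i$ and $F_i$, the trace in \eqref{trace} is $n-1-\varepsilon_i\cL\psi_K+o(\varepsilon_i)$. The functions $\Phi_i$ converge uniformly at $t=0$ and for $t$ bounded away from $0$. By \eqref{holder}, the last integral in \eqref{formula} therefore converges uniformly in $v$ to the first integral in \eqref{bK}. Expanding the power in \eqref{formula} gives
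$$s_i\,\varepsilon_iH_{F_i}=n-1+\varepsilon_i\big((n-1)\log\pi+b_K-\cL\psi_K\big)+o(\varepsilon_i),$$
which is the stated expansion. The second condition in \eqref{psi} gives $\abs{F_i}=\abs{\om K_i}+o(\varepsilon_i)$. A dilation by a factor $1+o(\varepsilon_i)$ makes the volumes equal and preserves both expansions.
\end{proof}

\section{Convexity and Uniqueness of Minimizers}\label{main}

The following theorem is our main result.

\begin{theorem}\label{mainthm}
For $n\ge2$, there are $s_n<1$ and $c_n>0$ with the following property. If $K\subset\rn$ is an origin-symmetric convex body and $s_n<s<1$, then the minimizers of \eqref{iso} are precisely the homothetic copies of an origin-symmetric, strictly convex body $\W_sK$ with $C^1$ boundary. With the normalization $\abs{\W_sK}=\abs{\om K}$,
\begin{equation}\label{rate}
e^{-c_n(1-s)}\om K\subset\W_sK\subset e^{c_n(1-s)}\om K.
\end{equation}
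Moreover, with $\psi_K$ and $\bar b_K$ given by \eqref{bK} and \eqref{psi},
$$h_{\W_sK}=h_{\om K}+(1-s)\,\psi_K+o(1-s)$$
uniformly on $\sn$ as $s\to1^-$, and
$$(1-s)\gamma_s(K)=n\,\abs{\om K}^{\frac sn}\Big(1+(1-s)\Big(1+\log\pi+\frac{\bar b_K-1}{n-1}\Big)+o(1-s)\Big).$$
\end{theorem}

\begin{proof}
Let $K_i\to K$ and $\varepsilon_i=1-s_i\to0^+$. Let $E_i$ be any minimizers for $(s_i,K_i)$ with volume $\abs{\om K_i}$ and centroid at the origin. For the bodies $F_i$ of Lemma \ref{corrector}, Lemma \ref{stability} gives
\begin{equation}\label{small}
\delta_i=\delta(E_i,F_i)=o(\varepsilon_i).
\end{equation}
Both $E_i$ and its convex hull $C_i$ lie between $e^{-\delta_i}F_i$ and $e^{\delta_i}F_i$. Since the curvatures of $F_i$ are bounded away from zero, segments in $\partial C_i$ have length $O(\sqrt{\delta_i})$. So the hypotheses of Lemma \ref{gap} hold with some $\ell_i=o(\sqrt{\varepsilon_i})$. We have
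$$\frac{\ell_i^{1+s_i}}{\varepsilon_i}=\Big(\frac{\ell_i}{\sqrt{\varepsilon_i}}\Big)^{1+s_i}\varepsilon_i^{-\varepsilon_i/2}\to0.$$
Hence $E_i$ is convex for large $i$. It is then also a restricted minimizer. By Theorem \ref{restricted}, it is strictly convex with $C^1$ boundary, and $\eta(E_i)=0$.

Let $E_i'$ be a second sequence of minimizers with the same normalization. Lemma \ref{stability}, with $E_i$ as the reference bodies, shows that $E_i'=E_i$ for large $i$. In particular, $-E_i=E_i$. Also, \eqref{small} shows that $\delta(E_i,\om K_i)=O(\varepsilon_i)$.

If there were no constants $s_n$ and $c_n$ as claimed, there would be a sequence $(s_i,K_i)$ with $s_i\to1^-$ for which one of these conclusions fails along every subsequence. By \eqref{affine} and John's theorem, we may assume that $B\subset K_i\subset\sqrt nB$. Then a subsequence of $K_i$ converges, which is a contradiction.

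Finally, take $K_i=K$. The expansion of the support function follows from \eqref{small} and Lemma \ref{corrector}. By \eqref{close}, the numbers $\varepsilon_i\Lambda_i$ have the same expansion as $\varepsilon_iH_{F_i}$. Since $\gamma_{s_i}(K)=n\Lambda_i\abs{\om K}^{s_i/n}/(n-1+\varepsilon_i)$, this gives the expansion of $\gamma_s(K)$.
\end{proof}

Combined with \cite[Theorem 9]{Ludwig}, this shows that for $s_n<s<1$ the extremal functions of the anisotropic fractional Sobolev inequality are the multiples of indicator functions of homothetic copies of $\W_sK$.

\begin{theorem}\label{sharp}
For every $n\ge2$, there is a body $K$ with $\psi_K\ne0$. Hence the order $1-s$ in \eqref{rate} is optimal.
\end{theorem}

\begin{proof}
Let $Y\ne0$ be a spherical harmonic of degree four. For small $a$, the function $\rho_K=1+aY$ defines an origin-symmetric convex body. By the Funk--Hecke formula, for $p>-1$,
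$$\int_\sn\abs{u\cdot v}^p\,Y(u)\,du=\frac{p(p-2)}{(n+p)(n+p+2)}\,Y(v)\int_\sn\abs{u\cdot v}^p\,du.$$
For $p=1$, this gives $h_{\om K}=h_{\om B}\,(1-aY/(n+3)+O(a^2))$.

Fix $v\in\sn$ and let $G(s,a)=(1-s)H_{\om K}(\nabla h_{\om K}(v))$. All data are smooth, so $\Phi$ is smooth in $(s,a,t)$ up to $t=0$. By \eqref{formula}, the function $G$ extends smoothly to a neighborhood of $(1,0)$, with $G(1,a)=n-1$ and $-\partial_sG(1,a)=(n-1)(1+\log\pi)+b_K(v)$.

For the Euclidean kernel, the derivative of the fractional curvature of $B$ under the normal variation $Y$ is (cf.\ \cite[Section 6]{F2M3})
$$2\,\operatorname{p.v.}\!\int_\sn\frac{(u\cdot v)\,Y(v)-Y(u)}{\abs{u-v}^{n+s}}\,du=(\lambda_4-\lambda_1)\,Y(v),$$
and the curvature itself is $\lambda_1/s$. The variation of the kernel is obtained from \eqref{curv} and the case $p=-s$ above. Using \eqref{eigen}, we get
\begin{align*}
\partial_a\log G(s,0)&=\Big(\frac{(n+s)\,s\,(s+2)}{(n-s)(n-s+2)}-\frac s{n+3}\Big(\frac{\lambda_4}{\lambda_1}-1\Big)\Big)Y(v)\\
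&=\frac{s\,(n+s)\,Y(v)}{(n-s)(n-s+2)}\Big(s+2-\frac{2n+4}{n+3}-\frac{(n+s+2)(n+s+4)}{(n+3)(n-s+4)}\Big).
\end{align*}
The last factor vanishes at $s=1$. Differentiating there gives
$$\partial_a\big|_{a=0}\,b_K=-\frac{(n-1)(n+4)}{(n+3)^2}\,Y.$$
So for small $a\ne0$ the function $b_K$ is not constant, and $\psi_K\ne0$ by \eqref{psi}.
\end{proof}

The last theorem holds for every value of $s$. Its second part shows that a non-convex minimizer, if there is one, stays at a definite distance from all convex bodies.

\begin{theorem}\label{alls}
For $n\ge2$ and $0<s<1$, there is $\varepsilon=\varepsilon(n,s)>0$ such that the following holds for every origin-symmetric convex body $K\subset\rn$.
\begin{itemize}
\item[\rm(i)] If $\phi B\subset K\subset(1+\varepsilon)\phi B$ for some $\phi\in\operatorname{GL}(n)$, then the minimizers of \eqref{iso} are precisely the homothetic copies of an origin-symmetric, strictly convex body with $C^1$ boundary.
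\item[\rm(ii)] If $E$ is a minimizer of \eqref{iso} and $\abs{E\triangle F}\le\varepsilon\abs E$ for some convex body $F$, then $E$ is a strictly convex body with $C^1$ boundary.
\end{itemize}
\end{theorem}

\begin{proof}
As before, it suffices to consider sequences $K_i\to K$ and minimizers $E_i$ of volume $\abs B$ for which the hypothesis holds with $\varepsilon\to0$. By Lemma \ref{compact}, we may assume that $E_i$ converges to a minimizer $E$ for $(s,K)$. In case (i), we may take $K=B$, and $E$ is a ball by \cite{FS}. In case (ii), the set $E$ is an $L^1$ limit of convex bodies and hence convex, so it is strictly convex by Theorem \ref{restricted}.

Place the origin in the interior of $E$. Lemma \ref{density} gives $\delta(E_i,E)\to0$. Since $E$ is strictly convex, the hypotheses of Lemma \ref{gap} hold with $\ell_i\to0$. Thus $E_i$ is convex for large $i$, and Theorem \ref{restricted} applies to $E_i$. In case (i), uniqueness and symmetry follow from case (b) of Lemma \ref{stability} and $\eta(E_i)=0$, as in the proof of Theorem \ref{mainthm}.
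\end{proof}

\end{document}
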